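# Mirror Games and Linear Lower Bounds for Randomized Strategies with Private Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the memory needed to play the mirror game of Garg and Schneider. Two players alternately name numbers from $\{1,\dots,N\}$, and whoever repeats a number loses. The second player can force a draw with $O(\log N)$ bits. The first player needs $\Omega(N)$ bits if her strategy is deterministic or her memory is visible to the opponent, while polylogarithmic memory suffices if she gets a secret random matching for free. The case of a randomized strategy with private memory, which must also hold all her secrets, was left open.

We show that she needs $\Omega(N)$ bits in this case too. With $m$ private memory modes, her probability of a draw against a suitable opponent is at most $m\,2^{-cN}$, for a constant $c>0$.

We also classify all variants in which the players name a fixed number of elements per turn. A player can manage with $o(N)$ bits if and only if she moves second and her opponent names one number per turn.

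## 1 Introduction

**Background on mirror games.** In the *mirror game* [GS19], two players take turns naming numbers from $[N]=\{1,\dots,N\}$, where $N$ is even. A player who names a number that was named before loses. If all numbers are named without a repetition, the game is a draw. Perfect recall ensures a draw, so the question is how much a player has to remember.

The second player needs almost nothing. She pairs up the numbers in advance and answers every number with its partner. The first player cannot imitate this, because her opening move leaves one partner unattended and the opponent can name it. We call the player whose memory is counted Max (she), and her unrestricted opponent Min (he). A memory of $s$ bits has $2^s$ *modes*.

**Public and private memory.** Garg and Schneider [GS19] used the Oddtown theorem to show that a deterministic first player needs $\Omega(N)$ bits. They also showed that $\tilde O(\sqrt N)$ bits give a draw with high probability if she has oracle access to a secret random perfect matching on $[N]$. Feige [Fei19] reduced this to $O(\log^3N)$ bits. The matching takes $\Theta(N\log N)$ bits to store, and these are not charged to her. A short pseudorandom key can replace it, but only against a computationally bounded opponent.

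Magen and Naor [MN22] extended the linear lower bound to randomized strategies with *public* memory, i.e., when Min sees the current mode. This leaves open the usual notion of randomized space, where Max tosses private coins, hides her memory, and pays for everything she stores. To our knowledge, neither a sublinear strategy nor a polynomial lower bound was known for it. Lower bounds for private memory exist for the related missing item problem [Sto23, CS24]. However, the linear bound there survives a free secret random string, which is false for the mirror game.

**Contribution 1:** We show that the first player needs $\Omega(N)$ bits of private memory (Theorem 1). Below this threshold her probability of a draw is exponentially small, whereas the bound of [MN22] for linear public memory is a constant. Our bound also holds if Max has a free step counter and her memory is restricted at only one moment of the play.

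**Games with longer turns.** More generally, Max may name $a$ numbers per turn and Min $b$ numbers. Garg and Schneider extended their deterministic bound to variants where $a+b$ is prime. They related the composite case to matching vector families, for which subexponential size bounds now follow from [BDL14, GGMT24].

**Contribution 2:** We settle all $a,b\ge1$ and both orders of play, for randomized strategies with private memory. Max has a mirror strategy if she moves second and $b=1$. In every other case she needs $\Theta(N)$ bits. The proof is elementary and does not depend on the factorization of $a+b$.

**Trace bounds for private memory.** Our starting point is an argument of Dantam and Mayr [DM26, Section 3] for multi-dimensional mean-payoff games. There, Min picks one of many options and Max has to copy it. Her success probabilities form the diagonal of a product $PQ$, where $P$ maps options to modes and $Q$ maps modes to replies. With too few modes the trace of $PQ$ is too small. Min never consults the mode, so hiding it does not help. Similar inequalities are used in one-way communication [Nay99].

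We use a weighted form of this argument. As in [GS19, MN22], Min opens the game so that the set $X$ of named numbers is hard to predict. This set plays the role of his option. The obstacle is that the rules never ask Max to copy $X$. The Oddtown argument extracts one contradiction from two sets that share a mode. A trace bound needs much more: every fixed mode must succeed with exponentially small probability.

**Contribution 3:** We construct a Min strategy that achieves this against all modes simultaneously (Proposition 3). It rests on a dichotomy for random sets (Lemma 5). At any time, Min can either force Max into a guess that fails with constant probability, or find a small group of numbers whose memberships in $X$ are strongly correlated. Such groups are a probabilistic counterpart of the atoms in divisible set families [GST22], though no result on these families is used.

## 2 Preliminaries

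We write $\mathcal D(A)$ for the set of probability distributions on a finite set $A$. A set $X$ *splits* a set $D$ if $\emptyset\neq X\cap D\neq D$.

**Mirror games.** Fix integers $a,b\ge1$, let $q=a+b$, and let $N$ be a multiple of $q$. A *move* names one number from $[N]$. A *round* consists of a turn of $a$ moves by Max and a turn of $b$ moves by Min. In the game $\mathcal G^1_N(a,b)$ Max's turn comes first in each round, and in $\mathcal G^2_N(a,b)$ it comes second.

A number is *free* if it has not been named. The play stops when a player names a number that is not free, or when no free number remains. Max's objective $\mathtt{Safe}$ is to name only free numbers. The first player of the original game is Max in $\mathcal G^1_N(1,1)$.

The *offset* after $n$ moves is $(n+b)\bmod q$ in $\mathcal G^1_N(a,b)$, and $n\bmod q$ in $\mathcal G^2_N(a,b)$. In both games, Min is to move iff the offset is less than $b$.

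**Strategies.** A Max strategy $\sigma$ has a finite set $\mathsf M$ of modes and an initial mode. For each move number $n$ it has functions
$$\mathsf{nxt}_n:\mathsf M\to\mathcal D([N]),\qquad \mathsf{upd}_n:\mathsf M\times[N]\to\mathcal D(\mathsf M).$$
The first chooses her move if move $n$ is hers. The second updates the mode after move $n$, whoever made it. These functions are arbitrary, so computation and a step counter are free.

The memory is *private*. A Min strategy $\pi$ may depend on $\sigma$ and on all earlier moves, but not on the modes. We write $\mathcal P_{\sigma,\pi}$ for the induced probability measure.

**Residual games and blind strategies.** Given a game $\mathcal G$ and a set $X\subseteq[N]$ with $|X|=qt$, the *residual game* $\mathcal G[X]$ is the rest of $\mathcal G$ after $t$ rounds in which exactly the numbers in $X$ were named.

A *deterministic blind strategy* chooses Max's moves as a function of all moves made after round $t$. It has unlimited memory but is not told $X$. A *blind strategy* is a probability distribution over deterministic blind strategies.

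Starting $\sigma$ after round $t$ in a fixed mode $\mathsf m$ gives a blind strategy $\sigma[\mathsf m]$. To see this, draw the outcomes of all the distributions in $\mathsf{nxt}_n$ and $\mathsf{upd}_n$ independently in advance.

**Two standard inequalities.** For real $0<z\le N$,
$$\sum_{j\le z}\binom Nj\le (eN/z)^z. \tag{1}$$
Let $W_1,\dots,W_N$ be adapted to a filtration $(\mathcal H_j)$, with $|W_j|\le K$ and $\mathbb E[W_j\mid\mathcal H_{j-1}]\le\delta$, where $\delta>0$. The Azuma–Hoeffding inequality [Hoe63] gives
$$\Pr\Big(\sum_{j=1}^N W_j>2\delta N\Big)\le e^{-\delta^2N/(2K^2)}. \tag{2}$$

## 3 Strategy Complexity of Mirror Games With Randomization

**Theorem 1.** *Let $a,b\ge1$ and $i\in\{1,2\}$, and consider the games $\mathcal G^i_N(a,b)$.*

1. *Max has a deterministic strategy with $2^N$ modes that surely satisfies $\mathtt{Safe}$. If $i=2$ and $b=1$, then $N$ modes suffice.*
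2. *If $i=1$ or $b\ge2$, then there is a constant $c>0$ such that the following holds for all large enough $N$. For every randomized Max strategy $\sigma$ with a set $\mathsf M$ of private modes, there is a Min strategy $\pi$ that names only free numbers and ensures*
$$\mathcal P_{\sigma,\pi}(\mathtt{Safe})\le|\mathsf M|\cdot2^{-cN}.$$

The form of the bound in Item 2 is optimal up to the value of $c$. Indeed, naming uniformly random numbers needs one mode and satisfies $\mathtt{Safe}$ with probability at least $N!/N^N\ge e^{-N}$.

A secret key can be stored as part of the mode. Hence Theorem 1 also limits how far the random matching of [GS19, Fei19] can be compressed.

**Corollary 2.** *In the cases of Item 2, suppose that Max has $s$ bits of private memory and a read-only secret key of $k$ bits. If she satisfies $\mathtt{Safe}$ with probability at least $1/2$ against every Min strategy, then $s+k\ge cN-1$ for all large enough $N$.*

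| Strategy | Bits of memory |
|---|---|
| Deterministic | $\Theta(N)$ [GS19] |
| Randomized, public memory | $\Theta(N)$ [MN22] |
| **Randomized, private memory** | $\Theta(N)$ **(Theorem 1)** |
| Randomized, private memory, free secret matching | $O(\log^3N)$ [Fei19] |

*Table 1. Memory for the first player to draw the original mirror game with high probability.*

**Upper bound.** Item 1 is folklore. With $2^N$ modes, Max stores the set of named numbers. If $i=2$ and $b=1$, she partitions $[N]$ into groups of size $q$. She stores Min's last number and names the other $a$ numbers of its group. After each round every group is untouched or exhausted, so she never repeats a number.

**Lower bound.** Item 2 follows from the next statement, which no longer mentions memory. It is proved in Section 5.

**Proposition 3.** *Let $i=1$ or $b\ge2$. There are constants $0<\gamma<1/q$ and $c>0$ such that the following holds for all large enough $N$, where $\mathcal G=\mathcal G^i_N(a,b)$ and $t=\lfloor\gamma N\rfloor$.*

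*Let $\mu$ assign nonnegative weights to the subsets of $[N]$ of size $qt$, with total weight at most $1$ and*
$$\mu(X)\le(q\gamma)^{bt}\quad\text{for all }X. \tag{3}$$
*Then there are Min strategies $\pi_X$ in $\mathcal G[X]$, for $X\in\operatorname{supp}(\mu)$, that name only free numbers and such that every blind strategy $\tau$ satisfies*
$$\sum_{X\in\operatorname{supp}(\mu)}\mu(X)\,\mathcal P^{\mathcal G[X]}_{\tau,\pi_X}(\mathtt{Safe})\le2^{-cN}.$$

*Proof of Theorem 1, Item 2.* Take $\gamma,c,t$ from Proposition 3. During the first $t$ rounds, Min always names a uniformly random free number. Let $P(X,\mathsf m)$ be the probability that these rounds pass without a repetition, that the set of named numbers is $X$, and that Max is then in mode $\mathsf m$. Let $\mu(X)=\sum_{\mathsf m}P(X,\mathsf m)$.

For the opening to produce $X$, each of Min's $bt$ moves must lie in $X$. If $j$ distinct numbers of $X$ have been named so far, his next move lies in $X$ with probability
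$$\frac{qt-j}{N-j}\le\frac{qt}{N}\le q\gamma.$$
Thus $\mu$ satisfies (3), and Proposition 3 provides strategies $\pi_X$. After an opening that produced $X$, Min continues with $\pi_X$. This defines $\pi$, which never refers to Max's mode.

Index the rows of $P$ by $\operatorname{supp}(\mu)$, and let
$$Q(\mathsf m,X)=\mathcal P^{\mathcal G[X]}_{\sigma[\mathsf m],\pi_X}(\mathtt{Safe}).$$
The rest of the play depends on the opening only through $X$ and $\mathsf m$. Since $P(X,\mathsf m)\le\mu(X)$ and each $\sigma[\mathsf m]$ is blind,
$$\mathcal P_{\sigma,\pi}(\mathtt{Safe})=\operatorname{Tr}(PQ)\le\sum_{\mathsf m\in\mathsf M}\sum_X\mu(X)\,Q(\mathsf m,X)\le|\mathsf M|\cdot2^{-cN}.\qquad\blacksquare$$

Only the modes available at the end of round $t$ enter this proof. Max may have unlimited memory at all other times.

## 4 Traps and Tests for Random Sets

Let
$$K=ab(a+1),\qquad 0<\delta<1,\qquad \varepsilon=\frac{\delta}{q^2\,2^K}.$$
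It is important that $K$ does not depend on $\delta$.

In this section, $X$ is a random subset of $[N]$ with an arbitrary law $\nu$. We also fix a set $U\subseteq[N]$ with $|U|>K$ and an offset $0\le p<b$.

**Definition 4.** A set $C\subseteq U$ is *closed* if
$$\nu(X\cap C=\emptyset\text{ and }y\in X)\ge\varepsilon\quad\text{for all }y\in U\setminus C.$$
A *trap* is a closed set $C$ with $|C|\le K$ and $(p+|C|)\bmod q\ge b$.

For $D\subseteq U$, let
$$W_D=\begin{cases}\mathbf 1[X\text{ splits }D]&\text{if }b=1,\\[2pt] (a+1)\,\mathbf 1[X\cap D\ne\emptyset]-|X\cap D|&\text{if }b\ge2.\end{cases}$$
A *test* is a nonempty set $D\subseteq U$ with $|D|\le K$ and $\mathbb E_\nu W_D\le\delta$. If $b=1$, we also require $|D|=q$.

Knowing that a closed set avoids $X$ does not certify any further number of $U$ as free. The size of a trap is such that its numbers run out when Max is to move. A test for $b=1$ is a set that $X$ rarely splits. A test for $b\ge2$ is a set in which, up to a small error, the elements of $X$ arrive in groups of average size at least $a+1$.

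**Lemma 5.** *There exists a trap or a test.*

*Proof.* Assume that there is no trap.

**Case $b=1$.** Here $p=0$ and $q\le K$, so no set of size $1,\dots,q-1$ is closed. Choose $x_1\in U$ minimizing $\nu(x_1\in X)$. For $j=1,\dots,q-1$, the set $\{x_1,\dots,x_j\}$ is not closed. So we can choose a new element $x_{j+1}\in U$ with
$$\nu(x_1,\dots,x_j\notin X\text{ and }x_{j+1}\in X)<\varepsilon.$$
Let $D=\{x_1,\dots,x_q\}$, and let $E$ be the event that $x_1\notin X$ and $X\cap D\neq\emptyset$. Considering the first element of $D$ that lies in $X$ shows $\nu(E)\le q\varepsilon$.

By the choice of $x_1$, for every $j\ge2$,
$$\nu(x_1\in X,\ x_j\notin X)\le\nu(x_1\notin X,\ x_j\in X)\le\nu(E).$$
If $X$ splits $D$, then $E$ or one of the $q-1$ events on the left occurs. Hence $\mathbb E_\nu W_D\le q^2\varepsilon\le\delta$, and $D$ is a test.

**Case $b\ge2$.** Let $C_0$ consist of $ab$ elements of $U$ with the smallest probabilities of lying in $X$. As long as the current set has size less than $K$ and is not closed, add an element $y$ that violates the condition for being closed.

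Suppose first that this produces a set $D$ of size $K$. Each added element raises the probability of meeting $X$ by less than $\varepsilon$. By the choice of $C_0$, and since $|C_0|/|D|=1/(a+1)$,
$$\nu(X\cap D\neq\emptyset)\le\mathbb E_\nu|X\cap C_0|+K\varepsilon\le\frac{\mathbb E_\nu|X\cap D|}{a+1}+K\varepsilon.$$
Thus $\mathbb E_\nu W_D\le(a+1)K\varepsilon\le\delta$, and $D$ is a test.

Otherwise there is a closed set whose size lies between $ab$ and $K$. For $j=0,\dots,b$ we can then define
$$r_j=\min\{(p+|C|)\bmod q\ :\ C\text{ is closed and }ja\le|C|\le K\}.$$
Since there is no trap, $0\le r_0\le\dots\le r_b\le b-1$. Hence $r_j=r_{j+1}$ for some $j<b$. Let $D$ be a closed set attaining the minimum in $r_{j+1}$. It is nonempty, because $|D|\ge(j+1)a$.

Consider a nonempty $T\subseteq D$ with $\nu(X\cap D=T)\ge\varepsilon$. We show that $|T|\ge a+1$.

First, $D\setminus T$ is closed. For $y\in T$, the event $X\cap D=T$ implies that $X$ avoids $D\setminus T$ and contains $y$. For $y\in U\setminus D$, the required bound follows from the closedness of $D$.

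If $|D\setminus T|<ja$, then $|T|>a$. If not, then $r'=(p+|D\setminus T|)\bmod q$ satisfies $r_j\le r'\le b-1$, by the definition of $r_j$ and the absence of traps. Since $(p+|D|)\bmod q=r_j$, the positive integer $|T|+(r'-r_j)$ is a multiple of $q$. Therefore $|T|\ge q-(b-1)=a+1$.

So only sets $T$ of probability less than $\varepsilon$ contribute positive terms to
$$\mathbb E_\nu W_D=\sum_{\emptyset\neq T\subseteq D}\nu(X\cap D=T)\,(a+1-|T|).$$
Hence $\mathbb E_\nu W_D\le2^Ka\varepsilon\le\delta$, and $D$ is a test. $\blacksquare$

## 5 An Exponential Bound for Blind Strategies

We now prove Proposition 3. Let $K$ and $\varepsilon$ be as in Section 4, with
$$\gamma=(2^{K+3}q)^{-4b},\qquad\delta=\gamma/32.$$
We may assume that $\mu$ is not identically zero.

**Outline of the proof.** Min knows $X$, but he consults it only through queries about small sets. Each query is a trap or a test, apart from one final query. Every trap ends the play with constant probability, so Max rarely survives many traps. Tests rarely give many unexpected answers. If there are few traps and few unexpected answers, then a complete play gives a short description of $X$. By (3), the sets with short descriptions have small total weight.

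**Min's strategy.** Min maintains a *record* with four parts:

- a family $\mathcal F$ of *candidates*, which contains the true set $X$;
- a set $U$ of *unexplored* numbers;
- a *stock* $S$ of numbers known to be free;
- a collection $\mathcal B$ of *blocks*, each of size $q$. Blocks occur only if $b=1$.

Initially $\mathcal F=\operatorname{supp}(\mu)$, $U=[N]$, and $S$ and $\mathcal B$ are empty. The sets $U$, $S$ and the blocks remain pairwise disjoint, and the following invariant holds.

> **(I)** Every candidate $X'$ avoids $S$ and splits no block. After the moves made so far, the free numbers in $\mathcal G[X']$ are exactly those in $(U\cup S\cup\bigcup\mathcal B)\setminus X'$.

The strategy $\pi_X$ works as follows.

*Max's move.* Suppose that Max names a free number $y$. Delete from $\mathcal F$ all candidates that contain $y$. If $y$ lies in a block, remove this block from $\mathcal B$ and add its elements to $S$. Then delete $y$ from $S$ or from $U$.

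*Min's move.* While $S=\emptyset$, make a query. Then name the least element of $S$ and delete it from $S$.

*A query.* Let $\nu$ be the distribution on $\mathcal F$ proportional to $\mu$, and let $p$ be the current offset.

1. Choose a set $D\subseteq U$. If $|U|\le K$, take $D=U$ and call this the *final* query. Otherwise take a trap if one exists, and else a test, which exists by Lemma 5. Ties are broken by a fixed order on sets.
2. If $b=1$, the query is a test, and $X$ does not split $D$, then the *answer* is "unsplit". In all other cases the answer is $X\cap D$.
3. Keep in $\mathcal F$ only the candidates that give the same answer, and remove $D$ from $U$.
4. If the answer is "unsplit", add $D$ to $\mathcal B$. Otherwise add $D\setminus X$ to $S$.

The *default* answer is "unsplit" for a test with $b=1$, and $\emptyset$ for every other query.

Each rule preserves (I). In particular, if Max names a free number in a block, then every remaining candidate avoids that whole block.

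**Claim 6.** *The strategy $\pi_X$ is well defined, names only free numbers, and makes at most $N$ queries.*

*Proof.* Suppose that Min is to move and $S=\emptyset$. We show that $U$ contains a free number.

If $b\ge2$, there are no blocks. Some number is free because the play has not stopped, and by (I) it lies in $U$.

If $b=1$, then $i=1$ by assumption. Thus Min makes the last move of each round, and the number of free numbers is $1$ modulo $q$. Each block contains either $0$ or $q$ free numbers. So again a free number lies in $U$.

Every queried set is therefore nonempty: this is clear for the final query and for tests, and it holds for traps because $p<b$. Each query shrinks $U$. Hence there are at most $N$ queries, and the loop ends with $S\neq\emptyset$. The numbers in $S$ are free by (I). $\blacktriangleleft$

**The probability space.** By linearity, it suffices to prove Proposition 3 for a deterministic blind strategy $\tau$. Fix one, and draw $X$ with probability proportional to $\mu(X)$. The set $X$ is now the only source of randomness. Since the total weight is at most $1$, the weight of any family of sets is at most its probability.

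The *transcript* lists the moves, queries and answers so far. It determines the record. While the play continues, $\mathcal F$ is exactly the family of sets in $\operatorname{supp}(\mu)$ that generate this transcript without a repetition. This follows by induction: Max's next move and Min's next move or query depend only on the transcript, and the rules delete exactly the candidates that are inconsistent with the outcome.

Consequently, at each query, $\nu$ is the conditional law of $X$ given the transcript. Let $R$ be the number of traps queried during the play, and let $F$ be the number of tests with a non-default answer.

**Claim 7.** *For every integer $r\ge0$, $\Pr(R>r)\le(1-\varepsilon)^r$.*

*Proof.* Condition on a transcript after which a trap $C$ is queried at offset $p$. Let $U$ be the unexplored set just before this query. It suffices to show that, with probability at least $\varepsilon$, no further query is made.

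Suppose that $X\cap C=\emptyset$, so that the stock becomes $C$. Until Max names a number in $U\setminus C$, each move that does not lose deletes one number from the stock and advances the offset by one. The stock grows only by blocks of size $q$. Thus the quantity
$$(\text{offset}+|S|)\bmod q$$
keeps the value $(p+|C|)\bmod q\ge b$. A query requires $S=\emptyset$ and an offset less than $b$. So no query occurs during this period.

It follows that all candidates avoiding $C$ generate the same sequence of moves, until the play stops or Max names a number in $U\setminus C$. There are two cases.

- Max names such a number for none of these candidates. Then the event $X\cap C=\emptyset$ excludes further queries. Its probability is at least $\varepsilon$, since $C$ is closed and $U\setminus C\neq\emptyset$.
- Otherwise, the first such number $y$ is the same for all candidates whose play gets that far. On the event that $X\cap C=\emptyset$ and $y\in X$, the play stops at the latest when Max names $y$, and no further query is made. This event has probability at least $\varepsilon$, since $C$ is closed. $\blacktriangleleft$

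**Claim 8.** *$\Pr\big(F>(b-\tfrac12)t+2\delta N\big)\le e^{-\delta^2N/(2K^2)}$.*

*Proof.* For $j\le N$, let $W_j=W_D$ if the $j$-th query exists and is a test $D$. Let $W_j=0$ otherwise. Let $\mathcal H_j$ be generated by the transcript up to just before the answer to query $j+1$, or by the whole play if there is no such query.

Then $W_j$ is $\mathcal H_j$-measurable and $|W_j|\le K$. By the definition of a test, $\mathbb E[W_j\mid\mathcal H_{j-1}]\le\delta$. By (2), it remains to bound $F$ when $\sum_jW_j\le2\delta N$.

If $b=1$, then $F=\sum_jW_j\le2\delta N$.

If $b\ge2$, we use that the queried sets are pairwise disjoint and $|X|=qt$. This gives
$$(a+1)F\le\sum_jW_j+qt\le2\delta N+qt.$$
The claim follows, since
$$\frac q{a+1}=1+\frac{b-1}{a+1}\le\frac{b+1}2\le b-\frac12.\qquad\blacktriangleleft$$

**Claim 9.** *Let $0<z\le N$. There are at most $(2^KeN/z)^z$ sets $X\in\operatorname{supp}(\mu)$ whose play satisfies $\mathtt{Safe}$ and contains at most $z$ non-default answers.*

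*Proof.* Encode such a play by the indices of the queries with a non-default answer, together with these answers. Each answer is a subset of a queried set of size at most $K$, so it can be written as a $K$-bit string. By (1), there are at most $(2^KeN/z)^z$ encodings.

The encoding determines the whole transcript, one step at a time, because $\tau$ is deterministic and blind. The play satisfies $\mathtt{Safe}$ and Min names only free numbers, so it continues until no free number remains. Hence $X$ is the complement of the set of numbers named in the transcript. $\blacktriangleleft$

*Proof of Proposition 3.* Let $N\ge8/\gamma$, $r=\lfloor\gamma N/16\rfloor$ and $z=(b-\frac14)\gamma N$. Note that $0<z\le N$.

Suppose that $R\le r$ and $F\le(b-\frac12)t+2\delta N$. Counting the final query, the number of non-default answers is at most
$$1+R+F\le1+\frac{\gamma N}{16}+\Big(b-\frac12\Big)\gamma N+\frac{\gamma N}{16}\le z.$$
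We have $eN/z\le4/\gamma$ and $t\ge\gamma N-1$. By Claim 9 and (3), the sets $X$ with such a play that satisfies $\mathtt{Safe}$ have total weight at most
$$\Big(\frac{2^{K+2}}\gamma\Big)^{z}(q\gamma)^{bt}\le(q\gamma)^{-b}\Big(2^{(K+2)b}\,q^b\,\gamma^{1/4}\Big)^{\gamma N}=(q\gamma)^{-b}\,2^{-b\gamma N}.$$
The last equality is the choice of $\gamma$.

Claims 7 and 8 bound the weight of the sets for which $R$ or $F$ is larger. Altogether,
$$\sum_X\mu(X)\,\mathcal P^{\mathcal G[X]}_{\tau,\pi_X}(\mathtt{Safe})\le(1-\varepsilon)^{\lfloor\gamma N/16\rfloor}+e^{-\delta^2N/(2K^2)}+(q\gamma)^{-b}\,2^{-b\gamma N}.$$
The constants $K,\gamma,\delta,\varepsilon$ depend only on $a$ and $b$. So the right-hand side is at most $2^{-cN}$ for some $c>0$ and all large enough $N$. $\blacksquare$

The assumption that $i=1$ or $b\ge2$ was used only in Claim 6. In the remaining case, all free numbers may lie in blocks when Min is to move. This is exactly the situation that the mirror strategy maintains.

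## 6 Conclusion and Open Questions

Private randomness does not give the first player of the mirror game a strategy with sublinear memory (Theorem 1). The known low-memory strategies must therefore rely on an uncharged secret of at least linear length, or on a computationally bounded opponent. Among all games with fixed turn lengths, sublinear memory suffices only where the classical mirror strategy applies.

We have not tried to optimize $c$, and our value is very small. It remains open to determine the exact number of bits per element that the first player needs, and whether privacy of the memory changes this number.

Corollary 2 shows that a strategy with polylogarithmic memory needs a secret key of $\Omega(N)$ bits, while a random matching has $\Theta(N\log N)$ bits. Another open question is which of these two bounds is tight.

Finally, our Min strategy computes conditional probabilities over exponentially many sets. We do not know whether a low-memory strategy that succeeds against all efficient opponents implies the existence of one-way functions.
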